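\documentclass{elsart}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{Persistence of epidemics in a Newtonian gas of mobile agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the SIS epidemic carried by an equilibrium gas of hard disks. We prove that at low density the fraction of infected agents stays close to its kinetic limit uniformly for all times, in infinite volume. The gas therefore has an endemic phase at fixed positive density, although its motion is deterministic. The limiting threshold lies strictly below the mean field value $\lambda=1$. For infection times with a power-law distribution of exponent $2<\gamma<3$ it is positive, and the limiting spreading curve has exponent $\beta=1/(\gamma-2)$.
\end{abstract}

\begin{keyword}
Contact process \sep Hard disks \sep Boltzmann--Grad limit \sep Epidemic threshold
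\end{keyword}
\end{frontmatter}

\section{Introduction}

Whether an infection dies out or becomes endemic depends on correlations that build up over arbitrarily long times. In a mobile population these are carried by the motion. Gonz\'alez and Herrmann \cite{GH} simulated the susceptible-infected-susceptible (SIS) process on colliding Newtonian disks. At low density they found agreement with the mean field prevalence $1-1/\lambda$, where $\lambda$ is the number of collisions per infection time. For broadly distributed infection times they reported a vanishing threshold. Related models have since been studied by simulation and mean field theory \cite{Peruani,Rodriguez}.

Survival has been proved when the motion is random: for random walks \cite{KS,BS}, rapid stirring \cite{DN}, Brownian particles \cite{Gracar} and the zero-range process \cite{BHO}. These proofs rely on the fresh randomness of the motion. For hard spheres, Pulvirenti and Simonella \cite{PS} formally derived Boltzmann equations for an epidemic, and noted that Lanford's method justifies them for short times. Kinetic limits are now known for long times, near equilibrium \cite{BLLS,BGS} and away from it \cite{DHM,DJW}. However, the time interval is fixed or grows very slowly as the density vanishes, so they do not decide the fate of an epidemic at any given density.

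Here we send the volume to infinity first, then the time, and only then the density to zero. We show that the prevalence converges to the survival probability of an explicit branching process. To our knowledge this is the first proof of an endemic phase among deterministically colliding agents, and it covers every $\lambda$ above the kinetic threshold. No mixing in time is known for the infinite gas, and none is assumed. We replace it by an expansion property of the collision network that holds simultaneously for all small sets of agents.

\section{Model}

The agents are hard disks of diameter $\sigma$ and unit mass, colliding elastically on a torus of side $L$. They start from the Gibbs state of temperature $1$ and activity $\mu=1/\sigma$. This is the Poisson process of intensity $\mu M(v)\,dx\,dv$, with $M(v)=e^{-|v|^2/2}/2\pi$, conditioned on having no overlaps. The mean free path is then of order one, and the reduced density $\rho\sigma^2$ equals $\sigma(1+O(\sigma))$. Thus $\sigma$ measures the density. The motion is almost surely well defined and preserves the Gibbs state \cite{Alexander,CIP}.

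Each agent has an infection time $\Delta_i\in(0,\infty)$, drawn independently from a given law. An agent is \emph{exposed}, and becomes or remains infected, whenever it collides with an infected agent. We treat two healing rules:
\begin{enumerate}
\item[(a)] agent $i$ heals when a time $\Delta_i$ has passed since its last exposure;
\item[(b)] agent $i$ heals at the rings of a Poisson clock of rate $1/\Delta_i$.
\end{enumerate}
Rule (b) is the usual contact process. Rule (a) is that of \cite{GH}, except that a new exposure restarts the clock. We call $\Delta_i$ and the clock the \emph{marks} of the agent, and write $\Theta$ for the duration of the infection caused by a single exposure.

Let $F_{\sigma,L}(t)$ be the mean number of infected agents at time $t$, divided by the mean number of agents, when all are exposed at time $0$. Agent $i$ infects $j$ by time $t$ exactly when a time-ordered chain of collisions joins them, each stay on an agent being shorter than its $\Delta$ in case (a), or free of rings in case (b). This condition and the law of the gas are invariant under time reversal. Hence
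\begin{equation}
F_{\sigma,L}(t)=P(\mbox{the infection from one typical agent is alive at time } t).
\label{dual}
\end{equation}
We work with the right-hand side, which is non-increasing in $t$.

For a non-overlapping configuration $Z=(x_i,v_i)_{i\le k}$, let $E_Z$ denote expectation after inserting $Z$ into an equilibrium sample, with weight zero if an overlap results. By the definition of the Gibbs state,
\begin{equation}
E\sum_{k\text{-tuples}}f=\mu^k\!\int\! dZ\prod_i M(v_i)\,E_Zf,
\qquad 1-k\pi\sigma\le E_Z1\le1 .
\label{palm}
\end{equation}
Sums over collisions obey the same formula, with the position element of one partner replaced by $\sigma|(v-w)\cdot\omega|\,d\omega\,dt$ \cite{CIP}. Here $v,w$ are the two velocities and $\omega$ is the unit vector between the centers.

Below, all estimates refer to the limit $L\to\infty$ (upper or lower, as appropriate), and $\sigma$ is small. Constants $c,C>0$ never depend on $\sigma$ or $L$, and $f\asymp g$ means $cg\le f\le Cg$.

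\section{Scaling}

A collision changes $v,w$ into $v'=v-((v-w)\cdot\omega)\omega$ and $w'=v+w-v'$. Put $B_v=M(w)|(v-w)\cdot\omega|\,d\omega\,dw$, and let $B_v^+$ be its restriction to $(v-w)\cdot\omega>0$. The mass of $B_v^+$ is the collision frequency $\nu(v)\asymp1+|v|$. It satisfies $\nu\ge\nu(0)$ and has Maxwellian mean $\bar\nu=2\sqrt\pi$. The infection rate is
\begin{equation}
\lambda=\bar\nu\langle\Delta\rangle=\bar\nu\langle\Theta\rangle ,
\end{equation}
and we vary it by multiplying all infection times by a common factor.

In the limiting \emph{branching process}, an agent of velocity $v$ flies freely and collides at rate $B_v^+$. It then takes the velocity $v'$, and a child with velocity $w'$ and independent marks is born at the same point. The child is infected if its parent is. For $k$ agents let $W=k+\sum|v_i|^2$. A birth adds $1+|w|^2$ to $W$, and
\begin{equation}
\sum_iB_{v_i}\le W(1+|w|)M(w)\,d\omega\,dw .
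\label{rate}
\end{equation}
So $EW(t)\le e^{Ct}W(0)$, and there is no explosion. Let $F_0(t)$ be the probability that the infection from one Maxwellian agent is alive at time $t$, and let $F_*=F_0(\infty)$.

Define $\Gamma f(v)=\int B_v^+f(v')$ and $Jf(v)=\int B_v^+f(w')$. The velocity of one agent has the generator $\mathcal L=\Gamma-\nu$. Polar coordinates about $v$ give the kernels
\begin{equation}
\Gamma(v,y)=\varphi(y\cdot\hat e),\qquad
J(v,y)=\frac{\varphi(y\cdot\hat e)}{|y-v|}\int|v\cdot\hat e^\perp-\xi|\,\varphi(\xi)\,d\xi ,
\label{kernels}
\end{equation}
where $\hat e=(y-v)/|y-v|$ and $\varphi$ is the standard normal density. Both are symmetric in $L^2(M)$, and $J\ge c$ on bounded sets. For a set $U$ of area $|U|$ they give
\begin{equation}
B_v\{w,\ v'\text{ or }w'\in U\}\le C(1+|v|)\,|U|^{1/2}.
\label{area}
\end{equation}
Also $\mathcal L|v|^2\le C-c|v|^3$, so $y(t)=E|v(t)|^2$ obeys $y'\le C-cy^{3/2}$. Hence for each $\eta>0$ there is $V$ such that
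\begin{equation}
P(|v(\eta)|\le V)\ge1/2\quad\text{for every initial velocity.}
\label{slow}
\end{equation}

We first compare the gas with this process on bounded time intervals. The \emph{cluster} of $k$ roots consists of all agents reached from them by time-ordered chains of collisions \cite{APST,PS}. A \emph{recollision} is a collision between two agents already in the cluster. The \emph{history} lists, for each newcomer, the time, the member it meets, $\omega$ and $w$. It takes a special value $\dagger$ if there is a recollision. Let $d(Z,t)\le2$ be the total variation norm of the difference between the law of the history on $[0,t]$ under $E_Z$ and its law in the branching process.

Call $Z$ \emph{separated} if its free motion in the plane has no contact at positive times and all $|v_i-v_j|\ge\sigma^{1/4}$. The next lemma rests on domination by equilibrium, as in \cite{BLLS,BGS}.

\begin{lem}\label{kinetic}
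For each $t_1$ there are $c,C$ such that $d(Z,t)\le C\sigma^ce^{W(Z)/4}$ for $t\le t_1$ and almost every separated $Z$.
\end{lem}

\begin{pf}
Take a bounded function $\Phi$ of the history, and a test function $g$ supported on separated configurations. For a $k$-tuple of agents, move its state at time $u$ back to time $0$ by free flight and evaluate $g$ there. Multiply by $\Phi$ of the history of the tuple on $[u,t]$. As a function of $u$, this product changes only when a member hits a non-member, since $g$ vanishes on both sides of an internal collision. Summing the jumps, and using stationarity and (\ref{palm}), we get
\begin{equation}
E_Z\Phi=\Phi(\emptyset)E_{Z_t}1+\int_0^t\!du\sum_i\int B_{v_i}\,(\pm E_{Z'}\Phi_\pm).
\label{hier}
\end{equation}
Here $Z_u$ is the free evolution of $Z$, and $Z'$ is $Z_u$ with the agent $(x_i(u)+\sigma\omega,w)$ added. If the new pair is incoming, it is scattered, the sign is $+$, and $\Phi_+$ uses this collision followed by the history of all $k+1$ roots. If it is outgoing, $\Phi_-$ uses the history of the first $k$ roots only. Starting the same sum at collision instants gives (\ref{hier}) for almost every $Z$ with one pair in outgoing contact, and we include such $Z$ from now on.

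The backward equation of the branching process is (\ref{hier}) with $E_{Z_t}1$ replaced by $1$. Away from $\dagger$, the history of $k$ roots is a fixed function of that of $k+1$ roots. Therefore
\[
d(Z,t)\le k\pi\sigma+\int_0^t du\sum_i\int B_{v_i}\,d(Z',t-u).
\]

The configuration $Z'$ fails to be separated only if one of the following holds for some $j$ and some new velocity $y$:
\begin{itemize}
\item $j\ne i$ is within $\sigma^{1/2}$ of $i$, which happens for a set of times of length at most $2\sigma^{1/4}$;
\item a new relative speed is below $\sigma^{1/4}$;
\item $|y-v_j|>\sigma^{-1/8}$;
\item $y-v_j$ lies in a given sector of angle $C\sigma^{1/2}$ and radius $\sigma^{-1/8}$.
\end{itemize}
By (\ref{area}) and Markov's inequality, these cases have total weight at most $C(1+t)W^3\sigma^{1/8}$. Let $N_a(t)$ be the essential supremum of $d(Z,t)e^{-aW(Z)}$ over separated $Z$ of any size. From (\ref{rate}), for $1/16\le a<b\le1/4$,
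\[
N_b(t)\le C\sigma^{1/8}+\frac{C_0}{b-a}\int_0^tN_a(u)\,du ,
\]
with an absolute constant $C_0$.

Suppose $N_{1/4}\le C\sigma^c$ on $[0,t_0]$ with $c\le1/8$, as is true for $t_0=0$. Since $d\le2d^{1/4}$, we have $N_{1/16}\le C\sigma^{c/4}$ there. For $t\le t_0+1/(12eC_0)$, split the integral at $t_0$ and iterate $n$ times with $b-a=3/(16n)$. This gives $N_{1/4}(t)\le Cne^n\sigma^{c/4}+2^{1-n}$. With $n=\lceil(c/8)\log(1/\sigma)\rceil$ the bound is again a positive power of $\sigma$. Finitely many such steps reach $t_1$. \qed
\end{pf}

Next we locate the threshold of the branching process. Put $\Theta_1=\Theta/\langle\Theta\rangle$ and $\chi(m)=\langle\min(\Theta_1,m\Theta_1^2)\rangle$. This function is non-decreasing, positive for $m>0$, and tends to $0$ with $m$.

\begin{prop}\label{threshold}
Let $\langle\Delta\rangle<\infty$. There is $\lambda_*\in(0,1)$ such that $F_*>0$ exactly when $\lambda>\lambda_*$, and
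\begin{equation}
\chi(F_*)\asymp\lambda-\lambda_*\qquad(\lambda_*\le\lambda\le2\lambda_*).
\label{state}
\end{equation}
If all agents have the same $\Delta$, then $\lambda_*\le32/(15+\sqrt{353})<0.95$.
\end{prop}

\begin{pf}
Norms and scalar products refer to $M$. The mean offspring operator is $A_\lambda J$, where
\begin{equation}
A_\lambda=\int_0^\infty P(\Theta>a)\,e^{a\mathcal L}\,da .
\end{equation}

\emph{Compactness.} For $1<p<\infty$, (\ref{kernels}) bounds $M(v)^{1/p}J(v,y)M(y)^{-1/p}$ by
\[
|y-v|^{-1}\varphi(v\cdot\hat e)^{1/p}\varphi(y\cdot\hat e)^{1-1/p}\,(1+\min(|v|,|y|)).
\]
The integrals of this kernel over $y$ and over $v$ are bounded, because $\int\varphi(v\cdot\hat e)^{s}d\hat e\le C_s/(1+|v|)$. So $J$ is bounded on $L^p$. Likewise $\Gamma$ is bounded on $L^2$, its conjugated kernel being at most $e^{-|y-v|^2/8}$. The restriction of $J$ to bounded $v$ is weakly singular with Gaussian decay, so $\nu^{-1/2}J$ is compact on $L^2$. Since $-\mathcal LA_\lambda\le1$ and $\nu=\Gamma-\mathcal L$, the operator $A_\lambda^{1/2}\nu^{1/2}$ is bounded. Thus $A_\lambda J$ is compact on $L^2$, and by interpolation on $L^4$.

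\emph{The critical point.} The spectral radius $R(\lambda)=\|A_\lambda^{1/2}JA_\lambda^{1/2}\|$ is continuous and at most $C\lambda$. The constant function has Rayleigh quotient $\lambda$. It is not an eigenfunction, since $J1=\nu$ is not constant and $A_\lambda$ is injective. So $R(\lambda)>\lambda$, and $R(\lambda_*)=1$ for some $\lambda_*\in(0,1)$. What follows applies to any such root, which is therefore unique. The Krein--Rutman theorem gives a nonzero $\psi\ge0$ in $L^2$ with $JA_{\lambda_*}\psi=\psi$.

\emph{A balance equation.} Let $\lambda_*\le\lambda\le2\lambda_*$. Flag each infected agent independently with probability $\zeta$. Let $q(v)$ be the probability that an infection started at velocity $v$ survives or contains a flagged agent, and put $m=(1,q)\ge\zeta$. Write $q_j$ for the values of $q$ at the infected children of the first agent. Then
\[
q=A_\lambda Jq-D+\zeta E\prod_j(1-q_j),\qquad
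D=E\Big[\sum_jq_j-1+\prod_j(1-q_j)\Big].
\]
Pairing with $\psi$ gives
\begin{equation}
(\psi,D)\ge(\psi,(A_\lambda-A_{\lambda_*})Jq),\quad\text{with equality if }\zeta=0.
\label{balance}
\end{equation}
Compactness gives $\|A_{2\lambda_*}Jq\|_4\le\frac12\|q\|_4+Cm$, hence $\|q\|_4\le Cm$. So half of the mass $m$ lies in a fixed ball. By (\ref{slow}) and the positivity of $J$, this implies $q\ge cm$ everywhere. The right side of (\ref{balance}) is therefore $\asymp m(\lambda-\lambda_*)$.

The bracket in $D$ increases with each $q_j$. Given $\Theta$, the number of infected children dominates a Poisson variable of mean $\nu(0)\Theta$. Thus $D\ge\langle cm\Theta-1+e^{-cm\Theta}\rangle\ge c'm\chi(m)$.

The bracket is also at most $\min(\sum q_j,\sum_{j<l}q_jq_l)$. Given $\Theta$, the mean of the first sum has $L^2$ norm at most $Cm\Theta$. The mean of the second is $\iint_{a<b<\Theta}e^{a\mathcal L}h_{b-a}\,da\,db$, where $h_s(v)=\int B_v^+q(w')f_s(v')$ and $f_s=e^{s\mathcal L}Jq$. By Cauchy--Schwarz, $\|h_s\|_2^2\le\|Jq^2\|_2\|\Gamma f_s^2\|_2\le Cm^4$. Averaging over $\Theta$ gives $\|D\|_2\le Cm\chi(m)$. So the left side of (\ref{balance}) is $\asymp m\chi(m)$.

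Letting $\zeta\downarrow0$ yields $\chi(F_*)\ge c(\lambda-\lambda_*)$, and taking $\zeta=0$ yields the opposite bound. This proves (\ref{state}). Monotonicity covers the other values of $\lambda$.

\emph{Equal infection times.} Under either rule, $A_\lambda\ge(1/\Delta-\mathcal L)^{-1}$. So $R\ge1$ whenever $(f,(J+\mathcal L)f)\ge\|f\|^2/\Delta$ for some $f\ne0$. On the span of the orthonormal functions $1$ and $|v|^2/2-1$, conservation of energy gives $(J+\mathcal L)f=\int B_v^+f(w)$. The collision frequency between Maxwellians of temperatures $T_1,T_2$ is $\bar\nu\sqrt{(T_1+T_2)/2}$. Differentiating it at $T_1=T_2=1$ gives the matrix elements $\bar\nu$, $\bar\nu/4$ and $-\bar\nu/16$. The larger eigenvalue of this matrix is $\bar\nu(15+\sqrt{353})/32$. \qed
\end{pf}

\section{Transition to spreading}

The constants in Lemma \ref{kinetic} deteriorate with time. Our main result is that the error in the prevalence does not.

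\begin{thm}\label{main}
For either healing rule and any law of the infection times,
\begin{equation}
\lim_{\sigma\to0}\ \sup_{t\ge0}\ \limsup_{L\to\infty}\,|F_{\sigma,L}(t)-F_0(t)|=0 .
\end{equation}
In particular, the stationary prevalence $F_{IM}=\lim_{t\to\infty}\liminf_{L\to\infty}F_{\sigma,L}(t)$ tends to $F_*$ as $\sigma\to0$. For every $\lambda>\lambda_*$, it is positive at all sufficiently small densities.
\end{thm}

By (\ref{dual}) and Lemma \ref{kinetic}, the convergence is uniform on bounded time intervals. Both functions are non-increasing. It therefore suffices to assume $F_*>0$ and to prove
\begin{equation}
\liminf_{\sigma\to0}F_{IM}\ge F_* .
\label{goal}
\end{equation}
We single out agents that spread the infection well, and show that their descendants cannot merge too often. This lets the infection pass from cell to cell, outside rare bad blocks. Finally we show that the bad blocks cannot stop it, however they are correlated in time.

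\medskip\noindent\textbf{Fertile agents.}
Fix $\eta>0$ with $P(3\eta<\Theta<1/\eta)>0$. Divide the plane into square \emph{cells} of side $\eta/10$. The \emph{neighbors} of a cell are itself and the eight cells around it. \emph{Step $m$} is the time $m\tau$. The constants $\tau$ and $K$ are chosen below.

An agent is \emph{tame} at step $m$ if its cluster on $[m\tau,(m+2)\tau]$ has no recollision, has at most $K$ collisions, at times at least $1/K$ apart, and involves no incoming or outgoing speed above $K$.

Agent $j$ is a \emph{successor} of $i$ if exposing the partner of some collision of $i$ in $(m\tau,m\tau+\eta)$ leads to an exposure of $j$ before $(m+1)\tau$ that keeps $j$ infected until $(m+1)\tau+\eta$. So if $i$ is infected throughout $[m\tau,m\tau+\eta]$, its successors have the same property one step later.

An agent is \emph{$0$-fertile} if it is tame. It is \emph{$(r+1)$-fertile} if it is tame and has, at the next step, at least four $r$-fertile successors in each neighbor of its cell. These properties become stronger as $r$ grows.

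\begin{lem}\label{fertile}
There are $\tau$ and $K$ with the following property in the branching process. Almost surely on survival, some agent at some step $m$ is $r$-fertile for all $r$ and is infected throughout $[m\tau,m\tau+\eta]$.
\end{lem}

\begin{pf}
We first build a regeneration structure. Consider an infected agent with $3\eta<\Theta<1/\eta$ and speed at most $V$ at age $\eta$, whose next collision comes before age $2\eta$. By (\ref{slow}) this has probability at least $c$, for any initial velocity. Condition on $\Theta$, on the time of this collision and on the earlier life. Jointly with the event that the agent has no further collision before healing, the child's velocity has density at least $c$ on the unit disk. Using an auxiliary coin, we may thus declare the child \emph{regular} with a fixed conditional probability, in such a way that it is the last infected child and its velocity is uniform on the unit disk.

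Link each regular agent to its nearest regular ancestor. This gives a single-type branching random walk in space and time, with isotropic displacements. On survival there are infinitely many infected agents, hence almost surely infinitely many regular ones. Since $J>0$, survival has positive probability from every velocity. So the walk is supercritical. Truncate its offspring numbers, delays and displacement lengths, keeping a mean offspring number $\kappa_0>1$.

Tile space-time with cubes of side $\eta/40$. Some cube carries a fraction $cn^{-3}$ of the mean measure of generation $n$, and so does its image under $x\mapsto-x$. Composing the two, we find $a\ge0$ for which the number $Y$ of individuals of generation $2n$ with delay in $[a,a+\eta/10]$ and displacement at most $\eta/10$ satisfies $EY\ge cn^{-6}\kappa_0^{2n}$. Also $EY^2\le C\kappa_0^{4n}$. The Paley--Zygmund inequality gives $P(Y\ge\kappa_0^n)\ge cn^{-12}$ for large $n$.

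Put $\tau=a+2\eta$, and take an agent of speed at most $1$ at step $0$. Before time $\eta/10$ it has a first child with velocity density at least $c$ on the unit disk. We apply the last estimate to this child. The $Y$ individuals are born between $1.8\eta$ and $2\eta$ before time $\tau$, within $\eta/2$ of every point of the nine neighboring cells. Independently, each has probability at least $c$ to have $\Theta>3\eta$ and to fly freely into any prescribed one of these cells. So, with probability at least $p=cn^{-12}$, the agent has at least $N=\lfloor c\kappa_0^n\rfloor$ successors of speed at most $1$ in each neighboring cell.

Choose $n$ so that a binomial variable with parameters $N$ and $p/2$ is below $4$ with probability at most $1/36$. Then choose $K$ so that an agent of speed at most $1$ is tame with probability at least $1-p/4$. Given the process up to time $\tau$, the fertilities of the successors are independent, since they involve only later motion and the marks of agents born later. By induction on $r$, an agent of speed at most $1$ is $r$-fertile with probability at least $\frac34p-\frac14p=p/2$.

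Finally, any newly infected agent has a regular child with probability at least $c$. Prescribe at most $2\tau/\eta+1$ further successive births, with delays in $[\eta/2,\eta]$ and speeds at most $1$, and then a free flight. With probability at least $c$ this produces an agent of speed at most $1$ that is infected throughout some $[m\tau,m\tau+\eta]$. Now reveal the process generation by generation. On survival, the conditional probability of the event in the lemma stays bounded below, and L\'evy's zero-one law concludes. \qed
\end{pf}

\medskip\noindent\textbf{Cycles in the collision network.}
We return to the gas. For a set $S$ of agents that are tame at step $0$, let $H(S)$ be the graph whose vertices are the collisions in their clusters on $[0,2\tau]$. Its edges are the free flights joining two such collisions. Let $b(S)$ be its number of independent cycles (edges minus vertices plus components).

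Integrating a collision diagram vertex by vertex, with a gain from its cycles, is an idea of \cite{DHM}. Here the gain has to beat the number of all sets $S$ that contain a fixed fraction of the agents of a cell.

\begin{lem}\label{cycles}
Let $\varepsilon>0$ be small enough, depending only on $\eta,\tau,K$, and put $n=\lceil\varepsilon\mu\rceil$. With probability at least $1-C\sigma^{1/4}$, every set $S$ of $n$ tame agents in a given cell has $b(S)<n$.
\end{lem}

\begin{pf}
The \emph{future} of a collision consists of itself and the collisions reached from it forward in time, up to $2\tau$. A set of collisions is \emph{closed} if it contains the futures of its elements. The graph $H=H(S)$ is closed and has at most $Kn$ vertices. Each future in it is a tree with at most $K$ vertices.

\emph{Decomposition.} Take a maximal closed subset $P\subset H$ that forms a tree. Call a vertex of $H\setminus P$ a \emph{bridge} of $P$ if both its outgoing flights end in $P$, and let $g(P)$ be the number of bridges. Let $P'$ be the set of vertices of $H\setminus P$ whose future meets $P$.

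Suppose $x\in P'$ has no other element of $P'$ in its future. If only one outgoing flight of $x$ ended in $P$, everything reached through the other would be disjoint from $P$. Adding the future of $x$ would then give a larger closed tree. So $x$ is a bridge. Every element of $P'$ thus leads to a bridge in fewer than $K$ flights, and $|P'|\le2^Kg(P)$.

Remove $P\cup P'$. The remainder is closed, and we repeat. This yields disjoint trees $P_j$ with no edges between them. Delete the other vertices of $H$ in time order. Each has degree at most two when deleted, so it destroys at most one independent cycle. Hence
\[
b(S)\le2^K\sum_jg(P_j).
\]
Put $\delta=2^{-K-1}/K$, and call $P$ \emph{dense} if $g(P)\ge\delta|P|$. Note that $g(P)\le|P|$. If $b(S)\ge n$, the dense trees therefore have total size at least $2^{-K-1}n$.

\emph{Counting trees.} A closed tree with $k$ vertices has one of at most $C^k$ shapes. It is determined by its shape and by the states of its $k+1$ agents at time $2\tau$. By (\ref{palm}), these states have intensity at most $\mu^{k+1}$ times Lebesgue measure.

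Identify each flight with its straight line $z\in\mathbb R^4$. At a collision, the Lebesgue measures of the incoming pair and of the outgoing pair both equal $\sigma|(v-w)\cdot\omega|\,dz\,dt\,d\omega\,dw$. Here $z$ is any one of the four lines, $v$ is its velocity, and $w$ is the velocity of the other line of its pair. So we can parametrize the tree from any one flight, with one triple $(t,\omega,w)$ per vertex, and the measure does not depend on the flight chosen. It equals the Lebesgue measure of the final states. This follows by induction: remove the earliest vertex, and parametrize the two remaining parts from its outgoing flights.

Start from a final flight and list the vertices in breadth-first order. The first line contributes $C\mu$. Each vertex determines three new lines and contributes at most $C$, because $\mu\sigma=1$.

\emph{The gain from bridges.} A bridge joins incoming flights of two distinct vertices of $P$, and neither flight is an edge of $P$. Charge it to the vertex that is listed later, and let $t$ be the time of that vertex. One of its three new lines then passes within $\sigma$ of a previously determined line, at a time before $t-1/K$. Given $t$ and the earlier parameters, the position of the new line at time $t$ is known up to $\sigma$. Its velocity must therefore lie in one of at most $4k$ strips of width $4K\sigma$, and in the disk of radius $K$. By (\ref{area}), a charged vertex contributes at most $C(k\sigma)^{1/2}$.

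A dense tree has at least $\max(1,\delta k/2)\ge\frac12+\delta k/4$ charged vertices, and $k\sigma\le2K\varepsilon$. Sum over shapes and sets of charged vertices, and integrate in reverse order. The expected total size of all trees that are dense for some $S$ is at most
\[
\mu\sum_{k\le Kn}C^k(k\sigma)^{1/4+\delta k/8}
\le\mu\sigma^{1/4}\sum_{k\ge1}k^{1/4}C^k(2K\varepsilon)^{\delta k/8}.
\]
The series converges for small $\varepsilon$, and Markov's inequality concludes. \qed
\end{pf}

\medskip\noindent\textbf{Good blocks.}
Fix such an $\varepsilon$. Let $f_r$ be the probability of being $r$-fertile in the branching process, for a Maxwellian agent placed uniformly in a cell. The sequence $f_r$ decreases, so we can choose $r\ge1$ with $(\eta/10)^2(f_{r-1}-f_r)\le\varepsilon/2$. Call an agent \emph{defective} if it is $(r-1)$-fertile but not $r$-fertile.

A \emph{block} is a pair (cell, step). It is \emph{good} if the conclusion of Lemma \ref{cycles} holds there, and each neighboring cell contains at most $n$ defective agents at the next step. This depends only on the motion and marks in a bounded region of space-time.

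Fertility is determined by the marks, the history on a bounded interval, and the cells occupied by boundedly many agents. For a given history, their positions in the gas and in the branching process differ by $O(\sigma)$. For a uniformly placed root, this changes a cell with probability $O(\sigma)$. Pairs of roots that are not separated have measure $O(\sigma^{1/2})$. So (\ref{palm}) and Lemma \ref{kinetic}, with one and two roots, show that the number of defective agents in a cell has mean at most $\mu(\varepsilon/2+C\sigma^c)$ and variance at most $C\mu^2\sigma^c$. Together with Lemma \ref{cycles}, this gives
\begin{equation}
P(\text{a given block is bad})\le C\sigma^{c_1}\quad\text{for some }c_1>0.
\label{bad}
\end{equation}

A \emph{nucleus} at step $m$ is a set of $n$ agents in one cell that are $r$-fertile and have pairwise disjoint clusters on $[m\tau,(m+1)\tau]$.

\begin{lem}\label{nucleus}
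The successors of any nucleus in a good block contain a nucleus in each neighboring cell.
\end{lem}

\begin{pf}
The nucleus $S$ has at least $4n$ distinct $(r-1)$-fertile successors in the target cell. At least $3n$ of them are $r$-fertile. Among these, take a maximal family whose clusters during the following step are disjoint. Suppose it has fewer than $n$ members. Then the clusters of all these $r$-fertile successors form fewer than $n$ connected components. At least $3n$ flights join these components to the $n$ disjoint clusters of $S$ in the first step. So $b(S)\ge3n-2n=n$, a contradiction. \qed
\end{pf}

\medskip\noindent\textbf{Percolation without mixing in time.}
A \emph{good path} is a sequence of good blocks at consecutive steps, in successively neighboring cells. We construct such paths by multiscale renormalization, as in \cite{KS,BHO}, but we decouple only events that are simultaneous and far apart. Decoupling in space alone was used for random walks in dynamic environments in \cite{ABHS}.

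\begin{lem}\label{percolation}
With probability at least $1-C\sigma^c$, a good path of prescribed length starts from a given block. The constants do not depend on the length.
\end{lem}

\begin{pf}
\emph{Decoupling.} Let events $E_1,E_2$ depend on the motion and marks in squares $Q_1,Q_2$ during $[0,s]$, with $s\ge\tau$. Let $u$ be a large integer, and enlarge $Q_i$ by $6u^2s$ on each side to get $Q_i^+$. Suppose these squares have sides at most $\ell$ and are at distance at least $u$. We claim that
\begin{equation}
P(E_1\cap E_2)\le P(E_1)P(E_2)+(\ell/\sigma)^Ce^{-u}.
\label{dec}
\end{equation}

The Gibbs state is the stationary law of a process in which disks are proposed with intensity $\mu$, accepted if they overlap no present disk, and removed at rate $1$ \cite{FFG}. The fate of a proposal depends on the overlapping proposals alive at its birth, whose mean number is $\pi\sigma$. So the mean number of dependence chains of $k$ links starting in $Q_i^+$ is at most $\mu\ell^2(\pi\sigma)^k$, and each link spans at most $\sigma$. Exchange the proposals farther than $u/2$ from $Q_1^+$ with those of an independent copy. This gives two independent Gibbs samples which agree with the original on $Q_1^+$ and on $Q_2^+$ respectively, up to the error in (\ref{dec}).

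The agreement propagates in time by the locality argument of \cite{Alexander}. Require of a sample that no speed in $Q_i^+$ exceed $u$ during $[0,s]$. Require also that, at all multiples of $\sigma/u$ in $[0,s]$, the square contain no chain of $u$ agents with consecutive distances at most $3\sigma$. A fast agent must be present initially, enter through the boundary, or be produced in a collision. By stationarity and (\ref{palm}), the requirements fail with probability at most $(\ell/\sigma)^C(e^{-u^2/4}+(9\pi\sigma)^{u-1})$.

When they hold, each group of agents connected at distance $3\sigma$ moves autonomously for a time $\sigma/u$. A square on which two such samples agree therefore shrinks by at most $5u\sigma$ in this time. So they agree on $Q_i$ during $[0,s]$, which proves (\ref{dec}).

\emph{Scales.} Let $\kappa$ be a large absolute integer and $b_j=\kappa^{12j}\lceil\sigma^{-c_1/7}\rceil$. Level $0$ consists of the cells and steps above. A $(j+1)$-cell consists of $b_j\times b_j$ cells of level $j$, and a $(j+1)$-step consists of $\kappa b_j$ steps of level $j$. A $(j+1)$-block is good if, at each of its $j$-steps, the bad $j$-blocks inside its nine neighboring $(j+1)$-cells form a set of diameter at most $b_j^{1/4}$, measured in $j$-cells. This set may jump arbitrarily from one step to the next.

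Initially only the given $0$-cell is \emph{occupied}. An occupied $0$-cell whose block is good makes its neighbors occupied at the next step. A $(j+1)$-cell is occupied when at least $b_j^{3/2}$ of its $j$-cells are.

We claim that at every level, an occupied cell in a good block makes its nine neighbors occupied one step later. Assume this at level $j$. Write $b=b_j$, and let $a$ be the number of occupied $j$-cells in the $3b\times3b$ square. At each $j$-step at most $4\sqrt b$ of them are bad. Any set of $a'$ cells in the square has at least $c\min(a',9b^2-a')^{1/2}$ further neighbors in it \cite{BL}. So while $b^{3/2}\le a\le9b^2-b^{3/2}$, the number $a$ grows by at least $c\min(a,9b^2-a)^{1/2}$ per step. Within $\kappa b$ steps it passes $9b^2-b^{3/2}$, and afterwards it stays above $9b^2-2b^{3/2}$. All nine $(j+1)$-cells are then occupied, which proves the claim.

\emph{Probabilities.} Let $p_j$ be the probability that a $j$-block is bad. By stationarity it is the same for all $j$-blocks. The ratio of the duration of a $j$-block to its side is $C\kappa^j\le Cb_j^{1/12}$. So (\ref{dec}) applies, with $u=\lceil b_j^{1/16}\rceil$, to simultaneous $j$-blocks more than $b_j^{1/4}$ cells apart. Its error term is at most $\exp(C\log^2b_j-b_j^{1/16})\le b_j^{-12}$. Hence
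\[
p_{j+1}\le81\kappa\,b_j^5\,(p_j^2+b_j^{-12}).
\]
By (\ref{bad}), $p_0\le b_0^{-6}$. For small $\sigma$, induction gives $p_j\le b_j^{-6}$ for all $j$.

Only finitely many levels are needed for a prescribed length. Outside an event of probability $\sum_j\kappa b_j^3p_j\le Cb_0^{-3}$, at each of them all $j$-blocks inside the $(j+1)$-block containing the starting block are good. If the starting $j$-cell is occupied after one $j$-step, the claim shows that its $(j+1)$-cell is filled after one $(j+1)$-step. By induction occupied cells exist at the prescribed time, and so does a good path. \qed
\end{pf}

\medskip\noindent\textbf{Proof of Theorem \ref{main}.}
Fix an integer $N$. Call an agent \emph{doomed} at a given step if it is $r$-fertile but starts no chain of $N$ consecutive successors. Suppose a good path of length $N$ starts from its block. Then, by Lemma \ref{nucleus}, the doomed agents of that cell contain no nucleus.

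Tracing flights backward from an agent gives a binary tree. So at most $2^K$ agents at the previous step reach it through at most $K$ collisions. The one-step cluster of a tame agent therefore meets those of at most $(K+1)2^K$ tame agents, and any $(K+1)2^Kn$ doomed agents in a cell contain a nucleus. The number of agents in a cell has second moment at most $C\mu^2$. Lemma \ref{percolation} thus gives, uniformly in $N$,
\begin{equation}
E(\text{number of doomed agents in a cell})\le\mu\,[(K+1)2^K\varepsilon+C\sigma^c].
\label{doomed}
\end{equation}

Let $\theta>0$, and start the branching process from a Maxwellian seed placed uniformly in a cell. By Lemma \ref{fertile} there are $m_0$ and $K'$, independent of $r$ and $\varepsilon$, such that the following event has probability at least $F_*-\theta$. Up to time $m_0\tau$, the cluster has at most $K'$ collisions and stays within distance $K'$ of its origin. At some step $m\le m_0$, it contains an $r$-fertile agent that is infected throughout $[m\tau,m\tau+\eta]$.

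By Lemma \ref{kinetic}, the same event has probability at least $F_*-\theta-C\sigma^c$ in the gas, with $K'+1$ for the distance. Unless this agent is doomed, the infection is alive at time $N\tau$. Each doomed agent is reached in this way from at most $2^{K'}$ seeds, and only boundedly many blocks are involved. From (\ref{dual}) and (\ref{doomed}),
\[
\liminf_{L\to\infty}F_{\sigma,L}(N\tau)\ge F_*-\theta-C_1\varepsilon-C\sigma^c .
\]
No constant depends on $N$, and $C_1$ does not depend on $\varepsilon$. Letting $N\to\infty$, $\sigma\to0$, $\varepsilon\to0$ and $\theta\to0$, in this order, proves (\ref{goal}). \qed

\section{Power-law distribution of infection times}

Let $\Delta$ have a density proportional to $\Delta^{-\gamma}$ for $\Delta\ge\Delta_0$. Under both rules $P(\Theta>x)\asymp x^{1-\gamma}$ for large $x$. For $\gamma>2$, split the average defining $\chi$ at $\Theta_1=1/m$. As $m\to0$ this gives $\chi(m)\asymp m$ for $\gamma>3$, $\chi(m)\asymp m\log(1/m)$ for $\gamma=3$, and $\chi(m)\asymp m^{\gamma-2}$ for $\gamma<3$. Proposition \ref{threshold} and Theorem \ref{main} then yield, as $\lambda\downarrow\lambda_*>0$,
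\begin{equation}
\lim_{\sigma\to0}F_{IM}\asymp
\begin{cases}
\lambda-\lambda_*, & \gamma>3,\\
(\lambda-\lambda_*)/|\log(\lambda-\lambda_*)|, & \gamma=3,\\
(\lambda-\lambda_*)^{1/(\gamma-2)}, & 2<\gamma<3.
\end{cases}
\end{equation}
The first line holds for every law with finite variance, including equal infection times.

For $1<\gamma\le2$ the mean is infinite. Truncating $\Delta$ at a large value gives a law with $\lambda>1$, which is above its threshold. By monotonicity $F_*>0$ for every $\Delta_0>0$, and Theorem \ref{main} applies.

The limiting threshold therefore vanishes exactly when $\gamma\le2$. The tail reported in \cite{GH} for $2<\gamma\le3$ does not persist in the dilute limit at any fixed $\lambda\le\lambda_*$. The exponent measured there at $\gamma=2.4$ is close to $1/(\gamma-2)=5/2$ (Table \ref{tab}). Exponents of similar form occur in the mean field theory of scale-free networks \cite{PV}, and the effect of heterogeneous recovery rates on network thresholds is studied in \cite{Arruda}.

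\begin{table}[h]
\begin{center}
\begin{tabular}{lccc}\hline\hline
 & Mean field \cite{GH} & Simulation \cite{GH} & Limit $\sigma\to0$\\ \hline
threshold, equal times & $1$ & $1.05$ & $\lambda_*<0.95$\\
$\beta$, equal times & $1$ & $1.0$ & $1$\\
$\beta$, $\gamma=2.4$ & -- & $2.6(5)$ & $5/2$\\ \hline\hline
\end{tabular}
\end{center}
\caption{Thresholds and exponents. The simulations used about $10^3$ soft disks, with $\rho=0.05$ in the first two rows. The last column is proved here for the infinite gas of hard disks.\label{tab}}
\end{table}

\section{Conclusions}

A dilute gas of hard disks sustains an SIS epidemic forever at every infection rate above the kinetic threshold $\lambda_*$, and its prevalence follows the kinetic limit uniformly in time. Since $\lambda_*<1$, this includes rates at which the mean field equation predicts extinction. Heavy-tailed infection times with a finite mean change the exponent of the limiting curve but leave its threshold positive.

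Several questions remain open. Below $\lambda_*$ we show that the prevalence tends to zero with the density, not that it is exactly zero. Our exponents describe the limiting curve, and do not determine the critical exponents at a fixed density. Soft disks are not treated. Finally, if a fixed infection time is not restarted by new exposures, the survival probability has the same finite-time limit and the same upper bound, but our proof of persistence does not apply, because that process is not monotone.

\end{document}
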